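\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{A short proof of the mean width estimates\\ for the $K$-cell of a Poisson hyperplane process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Sd}{{\mathbb S}^{d-1}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bE}{{\mathbb E}\,}
\newcommand{\D}{{\rm d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\maketitle

\begin{abstract}
The hyperplanes of a stationary Poisson process that miss a convex body $K\subset\R^d$ enclose $K$ in a random polytope, the $K$-cell. Hug and Schneider showed, under one-sided bounds on the directional distribution, that at intensity $n$ the expected mean width of this cell exceeds the mean width of $K$ by an amount of order between $n^{-1}\log^{d-1}n$ and $n^{-2/(d+1)}$. We give a short, self-contained proof. The logarithmic factor comes from a product of $d$ independent uniform random variables, and the upper bound from averaging one linear inequality over rotations. A separate argument gives their estimate for the hitting functional without the use of metric entropy.
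\end{abstract}

\section{Introduction}\label{sec1}

A convex body can be approximated at random from inside, by convex hulls of points, or from outside, by intersections of halfspaces. For the convex hull of $n$ independent uniform points, B\'ar\'any and Larman \cite{BL88} found that the order of the expected missed volume lies between $n^{-1}\log^{d-1}n$ and $n^{-2/(d+1)}$. In approximation from outside, the same orders appear for the mean width $W$, as B\"or\"oczky and Schneider \cite{BS10} showed for $n$ independent isotropic halfspaces. This note is concerned with the Poisson model. Let $\widehat X$ be a stationary Poisson hyperplane process in $\R^d$, $d\ge2$, of intensity $n\in\N$ and with directional distribution $\varphi$. Each hyperplane of $\widehat X$ that misses a given convex body $K$ bounds a closed halfspace containing $K$. The intersection of these halfspaces is the {\em $K$-cell} $Z_K^{(n)}$.

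Let $\sigma$ be the rotation invariant probability measure on the unit sphere $\Sd$. We write $f\ll g$ if $f(n)\le cg(n)$ for all large $n$, where $c$ may depend on $d,\varphi,K$. Our purpose is to give a simple proof of the following result of Hug and Schneider \cite[Thm.~1]{HS20}.

\begin{theorem}\label{T1}
Let $K\subset\R^d$ be a convex body with interior points. If $\varphi\le a_0\sigma$ for some constant $a_0$, then
\begin{equation}\label{1.1}
n^{-1}\log^{d-1}n\ll \bE W(Z_K^{(n)})-W(K).
\end{equation}
If $\varphi\ge a_1\sigma$ for some constant $a_1>0$, then
\begin{equation}\label{1.2}
\bE W(Z_K^{(n)})-W(K)\ll n^{-\frac{2}{d+1}}.
\end{equation}
\end{theorem}

The case $\varphi=\sigma$ is due to Schneider \cite{Sch19}. In each of \cite{BS10,Sch19,HS20}, the lower bound is reduced by polarity to an estimate of B\'ar\'any and Larman \cite[Thm.~2]{BL88} for the volume of the wet part of a convex body, which is then quoted. We keep this reduction, in abridged form, and include a new proof of the estimate. Where the argument of \cite{BL88} goes through Macbeath regions, we construct an explicit cap at each point and bound its volume by a product of conditional distribution functions.

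For the upper bound, two routes have been taken. In \cite{BS10,Sch19}, the expected mean width is shown to be concave and continuous in $K$, Hadwiger's theorem on rotation means identifies the ball as the extremal body, and the ball is treated by means of known asymptotics for random convex hulls. In \cite{HS20}, the bound follows from a deviation inequality, which is proved by a method of Brunel \cite{Bru20} and rests on Bronshtein's theorem \cite{Bro76} on the metric entropy of convex bodies. From \cite{BS10,Sch19} we take the coupling of the cells of different bodies and the idea of averaging over rotations. We apply the average directly to an inequality involving only $2^{d-1}$ hyperplanes. No extremal property, truncation or earlier result on random polytopes is then needed.

We fix some notation. The scalar product, norm, origin and unit ball of $\R^d$ are $\langle\cdot\,,\cdot\rangle$, $\|\cdot\|$, $o$ and $B^d$. By $\lambda_k$ we denote $k$-dimensional volume, so that $\lambda_0$ is the counting measure, and we put $\kappa_k:=\lambda_k(B^k)$. With $H(u,\tau):=\{x\in\R^d:\langle x,u\rangle=\tau\}$, the intensity measure of $\widehat X$ is
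$$ n\int_{\Sd}\int_{-\infty}^\infty {\bf 1}\{H(u,\tau)\in\cdot\}\,\D\tau\,\varphi(\D u).$$
As in \cite{HS20}, $\varphi$ is an even probability measure that is not concentrated on a great subsphere. (The last condition follows from either hypothesis of Theorem \ref{T1}.) The mean width and the {\em hitting functional} of a convex body $M$ with support function $h(M,\cdot)$ are
$$ W(M)=2\int_{\Sd}h(M,u)\,\sigma(\D u),\qquad \Phi(M)=\int_{\Sd}h(M,u)\,\varphi(\D u).$$

Hug and Schneider deduce (\ref{1.2}) from an estimate for $\Phi$ that holds for every directional distribution \cite[Thm.~2]{HS20}. We do not need that estimate for Theorem \ref{T1}, but it too has a short proof, which gives somewhat more.

\begin{theorem}\label{T2}
For every directional distribution $\varphi$ and every convex body $K\subset\R^d$ with interior points,
\begin{equation}\label{1.3}
\bE\int_{\Sd}\left[h(Z_K^{(n)},u)-h(K,u)\right]^{\frac{d+1}{2}}\varphi(\D u)\ll n^{-1}.
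\end{equation}
In particular, $\bE\Phi(Z_K^{(n)})-\Phi(K)\ll n^{-\frac{2}{d+1}}$.
\end{theorem}

Section \ref{sec2} contains the estimate for the wet part, and Section \ref{sec3} completes the proof of Theorem \ref{T1}. Theorem \ref{T2} is proved, independently, in Section \ref{sec4}. The deviation inequality, the higher moment bounds and the limit relations of \cite{HS20} are not treated here.

\section{The wet part}\label{sec2}

The wet part of a convex body consists of the points that lie in a cap of at most a given volume. The following lemma is \cite[Thm.~2]{BL88}, with explicit constants. Like the original argument, our proof works with parallel sections. The map $(U_1,\dots,U_d)$ appearing in it is the triangular transformation of Rosenblatt \cite{Ros52} and Knothe \cite{Kno57}; the new ingredient is the pointwise inequality (\ref{2.1}).

\begin{lemma}\label{L1}
Let $L\subset\R^d$ be a convex body with interior points, and let $0<\varepsilon<1$. There is a Borel set $A\subset{\rm int}\,L$ with
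$$ \lambda_d(A)\ge \frac{\varepsilon\log^{d-1}(1/\varepsilon)}{(d-1)!}\,\lambda_d(L)$$
such that each point of $A$ lies in a closed halfspace $G$ with $\lambda_d(L\cap G)\le d^d\varepsilon\lambda_d(L)$.
\end{lemma}

\begin{proof}
For $x=(x_1,\dots,x_d)\in{\rm int}\,L$, consider the sections
$$ S_k:=\{y\in L: y_1=x_1,\dots,y_k=x_k\},\qquad k=0,\dots,d,$$
which descend from $S_0=L$ to $S_d=\{x\}$, and put
$$ U_k(x):=\frac{\lambda_{d-k+1}(\{y\in S_{k-1}:y_k\le x_k\})}{\lambda_{d-k+1}(S_{k-1})},\qquad k=1,\dots,d.$$
We claim that $x$ lies in a closed halfspace $G$ with
\begin{equation}\label{2.1}
\lambda_d(L\cap G)\le d^d\,U_1(x)\cdots U_d(x)\,\lambda_d(L).
\end{equation}

The function
$$ f_k(y_1,\dots,y_{k-1}):=\min\{z_k: z\in L,\ z_i=y_i\mbox{ for }i<k\}$$
is convex on the projection of $L$ to the first $k-1$ coordinates. It therefore has an affine minorant $g_k$ that agrees with it at the interior point $(x_1,\dots,x_{k-1})$. (For $k=1$, $g_1=f_1$ is a constant.) The affine function
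$$ \ell_k(y):=y_k-g_k(y_1,\dots,y_{k-1})$$
is nonnegative on $L$, and
$$ s_k:=\ell_k(x)=x_k-\min\{y_k:y\in S_{k-1}\}>0.$$
The map $(\ell_1,\dots,\ell_d)$ preserves volume, because its linear part is triangular with unit diagonal. The halfspace $G:=\{y\in\R^d:\sum_k\ell_k(y)/s_k\le d\}$ contains $x$, and the map sends $L\cap G$ into the simplex $\{z\in[0,\infty)^d:\sum_k z_k/s_k\le d\}$. Hence
$$ \lambda_d(L\cap G)\le d^d\,\frac{s_1\cdots s_d}{d!}.$$
On the other hand, $\{y\in S_{k-1}:y_k\le x_k\}$ contains a pyramid with base $S_k$ and height $s_k$, so that
$$ \prod_{k=1}^d U_k(x)\ge\prod_{k=1}^d\frac{s_k\,\lambda_{d-k}(S_k)}{(d-k+1)\,\lambda_{d-k+1}(S_{k-1})}=\frac{s_1\cdots s_d}{d!\,\lambda_d(L)}.$$
This proves (\ref{2.1}).

Now let $x$ be a uniform random point of $L$. Given $x_1,\dots,x_{k-1}$, it is uniform in $S_{k-1}$, and $U_k(x)$ is the value at $x_k$ of the continuous conditional distribution function of $x_k$. Thus $U_k$ is uniform in $[0,1]$ and independent of $(x_1,\dots,x_{k-1})$, which determines $U_1,\dots,U_{k-1}$. Consequently, $-\log(U_1\cdots U_d)$ is a sum of $d$ independent standard exponential variables, and the set $A:=\{x\in{\rm int}\,L:U_1(x)\cdots U_d(x)\le\varepsilon\}$ satisfies
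$$ \frac{\lambda_d(A)}{\lambda_d(L)}=\int_{\log(1/\varepsilon)}^\infty\frac{t^{d-1}e^{-t}}{(d-1)!}\,\D t\ge\frac{\varepsilon\log^{d-1}(1/\varepsilon)}{(d-1)!}.$$
By (\ref{2.1}), it also has the second required property.
\end{proof}

\section{The mean width difference}\label{sec3}

By stationarity, we may assume from now on that $o\in{\rm int}\,K$. We describe the $K$-cell as in \cite[Sect.~3]{Sch19}. A hyperplane missing $K$ can be written as $H(u,h(K,u)+t)$ with a unique pair $(u,t)\in\Sd\times(0,\infty)$. Since $H(u,\tau)=H(-u,-\tau)$ and $\varphi$ is even, the pairs arising from $\widehat X$ form a Poisson process $Y$ with intensity measure $2n\,\varphi\otimes\lambda_1$. We have $Z_K^{(n)}=P(Y,K)$, where
$$ P(Y,M):=\{x\in\R^d:\langle x,u\rangle\le h(M,u)+t\mbox{ for all }(u,t)\in Y\}$$
for a convex body $M$. If $C\subset\Sd$ is a Borel set with $\varphi(C)>0$, the {\em lowest point of $Y$ over $C$} is the point $(u,t)\in Y$ with $u\in C$ for which $t$ is smallest. Its height $t$ is exponentially distributed with mean $1/(2n\varphi(C))$.

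\begin{proof}[Proof of the upper bound {\rm (\ref{1.2})}]
Since $\varphi\ge a_1\sigma$, the process $Y$ is distributed as the union of a Poisson process $Y_0$ with intensity measure $2na_1\sigma\otimes\lambda_1$ and a second, independent Poisson process. Discarding the second one enlarges the cell. Let $e$ be the last coordinate vector, and let $\D\rho$ refer to the invariant probability measure on ${\rm SO}(d)$. Then $W(M)=2\int h(\rho M,u)\,\D\rho$ for every convex body $M$ and every $u\in\Sd$. As the distribution of $Y_0$ is rotation invariant, $\rho P(Y_0,K)$ is distributed as $P(Y_0,\rho K)$. Therefore,
\begin{equation}\label{3.1}
\bE W(Z_K^{(n)})\le\bE W(P(Y_0,K))=2\,\bE\int h(P(Y_0,\rho K),e)\,\D\rho.
\end{equation}

Let $0<\varepsilon\le1$. The projection of the cap $\{u\in\Sd:\langle u,e\rangle\ge1/(1+\varepsilon)\}$ to $e^\perp$ is a ball of radius at least $\sqrt{\varepsilon/2}$. We divide the cap into the $m=2^{d-1}$ congruent parts $C_1,\dots,C_m$ lying above the closed coordinate orthants of $e^\perp$. Then $\sigma(C_j)\ge c_1\varepsilon^{(d-1)/2}$, where $c_1>0$ depends only on $d$. Let $(u_j,t_j)$ be the lowest point of $Y_0$ over $C_j$. The sum $T:=t_1+\dots+t_m$ satisfies
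$$ \bE T\le\frac{m}{2na_1c_1\varepsilon^{(d-1)/2}}.$$

Every vector of $e^\perp$ shares an orthant with the projection of some $u_j$, and so has nonnegative scalar product with it. By separation, $o$ is a convex combination of these projections. The same combination of $u_1,\dots,u_m$ equals $\beta e$ with $\beta\ge1/(1+\varepsilon)$. Hence $e=\sum_j\alpha_ju_j$ with $\alpha_j\ge0$ and $\sum_j\alpha_j\le1+\varepsilon$. By the definition of $P(Y_0,\rho K)$, this gives
$$ h(P(Y_0,\rho K),e)\le\sum_{j=1}^m\alpha_j\left[h(\rho K,u_j)+t_j\right]$$
for every rotation $\rho$. Here $\alpha_j,u_j,t_j$ do not depend on $\rho$, and integration yields
$$ 2\int h(P(Y_0,\rho K),e)\,\D\rho\le(1+\varepsilon)(W(K)+2T).$$
With (\ref{3.1}) we arrive at
$$ \bE W(Z_K^{(n)})-W(K)\le\varepsilon W(K)+\frac{2m}{na_1c_1\varepsilon^{(d-1)/2}},$$
and the choice $\varepsilon=n^{-2/(d+1)}$ gives (\ref{1.2}).
\end{proof}

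For the lower bound we use the empty cap argument of \cite{BL88} in the polar body, following \cite{BS10,HS20}.

\begin{proof}[Proof of the lower bound {\rm (\ref{1.1})}]
Let $L:=\{x\in\R^d:h(K,x)\le1\}$ be the polar body of $K$, and choose $r>0$ with $2rB^d\subset L$. The map $(u,t)\mapsto u/(h(K,u)+t)$ is a bijection from $\Sd\times(0,\infty)$ onto $({\rm int}\,L)\setminus\{o\}$. By polar coordinates, it carries $2\sigma\otimes\lambda_1$ to the measure $\nu$ on $L$ with Lebesgue density $2(d\kappa_d)^{-1}\|x\|^{-d-1}$. This density has a positive lower bound on $L$ and is bounded above outside $rB^d$. Since $\varphi\le a_0\sigma$, the image of $Y$ is a Poisson process $X$ in $L$ with intensity measure at most $a_0n\nu$. For $Z:=Z_K^{(n)}$ we have
$$ Z=\{y\in\R^d:\langle z,y\rangle\le1\mbox{ for all }z\in X\}$$
and
\begin{align}
W(Z)-W(K)&=2\int_{\Sd}\int_0^\infty{\bf 1}\{h(K,u)+t\le h(Z,u)\}\,\D t\,\sigma(\D u)\nonumber\\
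&=\nu(\{x\in L:h(Z,x)\ge1\}).\label{3.2}
\end{align}

Take the set $A$ of Lemma \ref{L1} with $\varepsilon=1/n$. Let $x\in A$, and let $G$ be a closed halfspace containing $x$ with $\lambda_d(L\cap G)\le d^d\lambda_d(L)/n$. If $G$ meets $rB^d$, then $L\cap G$ contains half of a ball of radius $r$, which is impossible once $n$ exceeds a bound independent of $x$. For such $n$, therefore, $G$ misses $rB^d$. It follows that $G=\{z\in\R^d:\langle z,y\rangle\ge1\}$ for some $y$, and that $a_0n\nu(L\cap G)\le c_2$ with a constant $c_2$ independent of $x$ and $n$. So with probability at least $e^{-c_2}$, no point of $X$ lies in $G$. In that event $y\in Z$, and hence $h(Z,x)\ge\langle x,y\rangle\ge1$. Now (\ref{3.2}), Fubini's theorem and Lemma \ref{L1} give
$$ \bE W(Z)-W(K)\ge e^{-c_2}\nu(A)\gg\lambda_d(A)\gg n^{-1}\log^{d-1}n.$$
This proves (\ref{1.1}), and with it Theorem \ref{T1}.
\end{proof}

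\section{The hitting functional}\label{sec4}

For general $\varphi$, rotations are not available. We average instead over the nearest point map, writing $p(Q,w)$ for the point of a convex body $Q$ nearest to $w\in\R^d$. The first lemma is an integrated form of the quadratic estimate behind the polytopal approximations of Dudley \cite{Dud74} and of Bronshtein and Ivanov \cite{BI75}. We put $a^+:=\max\{a,0\}$.

\begin{lemma}\label{L2}
Let $Q\subset RB^d$ be a convex body, and let $B:=(R+2+\sqrt R)B^d$. If $u\in\Sd$ and $0\le\tau\le h(Q,u)$, then
$$ [h(Q,u)-\tau]^{\frac{d+1}{2}}\le\frac{2}{\kappa_{d-1}}\int_B\left(\langle p(Q,w),u\rangle-\tau\right)^+\lambda_d(\D w).$$
\end{lemma}

\begin{proof}
Put $\delta:=h(Q,u)-\tau\le R$, and choose $z\in Q$ with $\langle z,u\rangle=h(Q,u)$. The points $w=z+su+y$ with $1\le s\le2$, $y\in u^\perp$ and $\|y\|^2\le\delta$ form a cylinder in $B$ of volume $\kappa_{d-1}\delta^{(d-1)/2}$. For such $w$, let $q:=z-p(Q,w)$; then $\langle q,u\rangle\ge0$. The nearest point property gives $0\ge\langle w-p(Q,w),q\rangle=\langle q+su+y,q\rangle$, whence
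$$ \langle q,u\rangle\le s\langle q,u\rangle\le\|y\|\|q\|-\|q\|^2\le\|y\|^2/4\le\delta/4.$$
On the cylinder, the integrand is therefore $\delta-\langle q,u\rangle\ge\delta/2$.
\end{proof}

The second lemma is a Poisson version of the sampling lemma of randomized optimization; see Clarkson \cite{Cla95} and G\"artner and Welzl \cite{GW01}. Its proof uses the Slivnyak--Mecke formula \cite[Cor.~3.2.3]{SW08}: if $\Theta$ is the intensity measure of $Y$ and $f\ge0$ is measurable, then
$$ \bE\sum f(Y,\xi_1,\dots,\xi_k)=\int\bE f(Y\cup\{\xi_1,\dots,\xi_k\},\xi_1,\dots,\xi_k)\,\Theta^k(\D(\xi_1,\dots,\xi_k)),$$
where the sum extends over the $k$-tuples of distinct points of $Y$.

\begin{lemma}\label{L3}
Let $K\subset RB^d$ and $Q(Y):=P(Y,K)\cap RB^d$. For every $w\in\R^d$,
$$ \bE\int_{\Sd}\left(\langle p(Q(Y),w),u\rangle-h(K,u)\right)^+\varphi(\D u)\le\frac{d}{2n}.$$
\end{lemma}

\begin{proof}
We abbreviate $p(Y):=p(Q(Y),w)$ and $H_{u,t}:=H(u,h(K,u)+t)$. For fixed $u_0,\dots,u_d$, the vectors $(t_0,\dots,t_d)\in\R^{d+1}$ for which the hyperplanes $H_{u_i,t_i}$ have a common point lie in an affine subspace of dimension at most $d$. By the formula above with $k=d+1$, almost surely no point of $\R^d$ lies on more than $d$ of the hyperplanes $H_{u,t}$ with $(u,t)\in Y$.

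If $0<t<\langle p(Y),u\rangle-h(K,u)$, then $p':=p(Y\cup\{(u,t)\})$ lies on $H_{u,t}$. Otherwise $p'$ would satisfy the added constraint strictly, and so would be a local, hence global, minimizer of the distance from $w$ on $Q(Y)$. This would mean $p'=p(Y)$, although $p(Y)$ violates the added constraint. The formula with $k=1$ now gives
\begin{align*}
d&\ge\bE\sum_{(u,t)\in Y}{\bf 1}\{p(Y)\in H_{u,t}\}\\
&=2n\,\bE\int_{\Sd}\int_0^\infty{\bf 1}\{p(Y\cup\{(u,t)\})\in H_{u,t}\}\,\D t\,\varphi(\D u)\\
&\ge2n\,\bE\int_{\Sd}\left(\langle p(Y),u\rangle-h(K,u)\right)^+\varphi(\D u).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem {\rm \ref{T2}}]
We first bound the size of $Z:=Z_K^{(n)}$, by the argument of \cite[Lemma~1]{Sch19}. The support of $\varphi$ contains vectors $\pm v_1,\dots,\pm v_d$ with $v_1,\dots,v_d$ linearly independent. Choose $b\ge1$ with $\max_i|\langle x,v_i\rangle|\ge2\|x\|/b$ for all $x\in\R^d$, and let $D_1,\dots,D_{2d}\subset\Sd$ be the $(1/b)$-neighborhoods of these $2d$ vectors. Let $(u_j,t_j)$ be the lowest point of $Y$ over $D_j$, and put $T:=\max_jt_j$. Then $\|x\|\le b\max_j\langle x,u_j\rangle$ for all $x$. If $R$ is chosen with $K\subset(R/b)B^d$, it follows that $Z\subset(R+bT)B^d$. Since $o\in Z$, every point of $Z$ is within distance $bT$ of $Q:=Z\cap RB^d$, so that
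\begin{equation}\label{4.1}
h(Z,u)-h(K,u)\le[h(Q,u)-h(K,u)]+bT\quad\mbox{for }u\in\Sd.
\end{equation}
Lemma \ref{L2} with $\tau=h(K,u)$, Fubini's theorem and Lemma \ref{L3} yield
$$ \bE\int_{\Sd}[h(Q,u)-h(K,u)]^{\frac{d+1}{2}}\,\varphi(\D u)\le\frac{d\,\lambda_d(B)}{\kappa_{d-1}\,n}.$$
Moreover, $\bE T^{(d+1)/2}\ll n^{-(d+1)/2}$, because $t_j$ is exponentially distributed with mean $1/(2n\varphi(D_j))$. In view of (\ref{4.1}), these two estimates imply (\ref{1.3}). The assertion about $\Phi$ follows by Jensen's inequality for the probability measure $\bP\otimes\varphi$.
\end{proof}

\end{document}
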